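# Stoneley waves through cutoff: conversion into shear waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the elastic coefficients vary along an interface, Stoneley waves may exist on only part of it. A Stoneley ray can reach the edge of that part in finite time, and the known microlocal constructions stop there. We determine how the singularities of the exact solution continue. At a diffractive exit point the singularity leaves the interface along the tangent shear ray, with unchanged Sobolev index. At a gliding exit point it continues along the gliding shear ray. We deduce a description of the solution of the source problem beyond cutoff. We also show that the particle motion of a Stoneley wave is retrograde relative to the denser medium and prograde relative to the lighter one. The local propagation theorem extends to anisotropic media.

## 1. Introduction

### 1.1. Setting

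Let a smooth closed surface $\Gamma\subset\mathbb R^3$ separate two isotropic media $\Omega_\pm$. The coefficients $\rho,\lambda,\mu$ are independent of time, smooth up to $\Gamma$ from each side, and constant outside a compact set. We assume that $\rho,\ \mu,\ 3\lambda+2\mu>0$, and that $(\rho_+,\mu_+)\ne(\rho_-,\mu_-)$ at every point of $\Gamma$.

Let $n_\pm$ be the unit normal pointing into $\Omega_\pm$, and let $\sigma(u)$ be the stress tensor. We study
$$\rho\,\partial_t^2u=\operatorname{div}\sigma(u)\ \text{ off }\Gamma,\qquad u_+-u_-=l,\quad \sigma(u_+)n_++\sigma(u_-)n_-=q\ \text{ on }\Gamma. \tag{1}$$
The solutions $u_\pm$ are distributions extendible across $\Gamma$. They have traces because $\Gamma$ is noncharacteristic.

Let $x\ge0$ be the distance to $\Gamma$. Write $y=(t,y')\in\mathbb R\times\Gamma$, with dual variable $\eta=(\tau,\eta')$, and put $z=(y,\eta)$. Let $c_S,c_P$ be the shear and pressure speeds, and set
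$$c=|\tau|/|\eta'|,\qquad c_*=\min(c_{S,+},c_{S,-}).$$
The *elliptic region* is $\mathcal E=\{c<c_*\}$. Its edge is the glancing set $\mathcal G=\{c=c_*\}$.

For each medium and $0<c\le c_*$, put
$$a=\sqrt{1-c^2/c_S^2},\quad b=\sqrt{1-c^2/c_P^2},\quad \nu=\frac{\rho c^2}{1-ab},\quad g=2\mu-\nu .$$
Then $0\le a<b<1$. The Stoneley equation is $\det M=0$, where
$$M(y',c)=\begin{pmatrix}b_+\nu_++b_-\nu_-&g_+-g_-\\ g_+-g_-&a_+\nu_++a_-\nu_-\end{pmatrix}.$$
This matrix is positive definite for small $c$, strictly decreasing in $c$, and has positive trace; see [BLGM] and [Z, Proposition 4]. Set
$$\Delta(y')=\det M(y',c_*).$$
There is a unique root $c_{St}<c_*$ where $\Delta<0$. The root equals $c_*$ where $\Delta=0$, and there is none where $\Delta>0$. Define the *Stoneley set* and the *cutoff set* by
$$\Sigma=\{c=c_{St}<c_*\},\qquad \mathcal K=\{c=c_*,\ \Delta=0\}.$$

If $c_{S,+}=c_{S,-}$, then $\Delta=-(\mu_+-\mu_-)^2<0$. So the shear speeds differ at every cutoff point, and near such a point we label the slower side $+$.

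By Section 2, the closed set $\Sigma\cup\mathcal K$ lies locally in a smooth hypersurface. A *Stoneley ray* is a bicharacteristic of that hypersurface contained in $\Sigma\cup\mathcal K$.

### 1.2. Previous results

Scholte [Sc] showed that Stoneley waves exist only for a restricted range of material parameters. Taylor [T3] described Rayleigh waves as propagation of singularities in the elliptic region, and Yamamoto [Y] did the same for Stoneley waves. Stefanov, Uhlmann and Vasy [SUV] analysed the transmission problem with variable coefficients away from glancing.

Zhang [Z, Theorems 4.1 and 4.2] constructed microlocal Stoneley solutions of (1) for sources with wave front set in $\mathcal E$, and computed their polarization. That construction assumes a root $c_{St}<c_*$. Hansen [H1, H2] obtained transport equations for polarizations in general anisotropic media. These surface-wave theories use a pseudodifferential Dirichlet-to-Neumann map, whose symbol ceases to be smooth on $\mathcal G$.

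The classical glancing theorems [MS, T2], [Hö, Chapter 24] concern Dirichlet, Neumann and coercive boundary conditions. At $\mathcal K$ the uniform Lopatinski condition fails, and a sheet of singularities from the elliptic region meets the glancing set. Colin de Verdière [C, §4] raised the analogous question of conversion into body waves for guided surface waves reaching the continuous spectrum. To my knowledge, the continuation of a Stoneley singularity through $\mathcal K$ has not been determined before.

### 1.3. New results

At an interior covector, let $s$ be the supremum of the $m$ such that $u\in H^m$ microlocally there.

At $z\in T^*(\mathbb R\times\Gamma)\setminus0$, let $s(z)$ be the supremum of the $m$ such that
$$Ru_\pm\in L^2([0,\epsilon);H^m_y),\qquad R\,\partial_xu_\pm\in L^2([0,\epsilon);H^{m-1}_y)$$
for some $\epsilon>0$ and some tangential operator $R$ of order $0$ that is elliptic at $z$.

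Interior covectors converge to $z$ when $x\to0$ and their tangential parts converge to $z$. The *Sobolev index* $s$ is lower semicontinuous and locally bounded below. The wave front set $\operatorname{WF}(u)$, including its boundary part, is the closure of $\{s<\infty\}$. On $\Sigma$, away from the sources, $s$ is the Sobolev index of the interface displacement plus $\frac12$.

On the slow side put
$$r(x,z)=\tau^2/c_{S,+}^2-|\eta'|_x^2,\qquad p=\xi^2-r,\qquad r_0=r|_{x=0}.$$
Here $\xi$ is dual to $x$, and $|\cdot|_x$ is the metric of the level surface of $x$.

A point $z_0\in\mathcal G$ is *diffractive* if $r_x(0,z_0)>0$. The *shear ray* through it is then the bicharacteristic of $p$ through $(0,z_0,0)$, which lies in $x>0$ just before and after $z_0$. The point is *gliding* if $r_x(0,z_0)<0$. The shear ray is then the bicharacteristic of $r_0$ in $\mathcal G$. In both cases, $\gamma_{\rm in}$ and $\gamma_{\rm out}$ denote short open halves of the shear ray, before and after $z_0$.

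Call $z_0\in\mathcal K$ an *exit point* if $\Delta$ has positive derivative in the direction of propagation. A Stoneley ray $\gamma_{St}\subset\Sigma$ then ends at $z_0$.

**Theorem 1 (propagation through cutoff).** *Let $u$ solve (1), and let $z_0\in\mathcal K$ lie outside $\operatorname{WF}(l)\cup\operatorname{WF}(q)$.*

*(i) Suppose $z_0$ is a diffractive or gliding exit point. Near $z_0$, the index $s$ is constant on each of $\gamma_{St},\gamma_{\rm in},\gamma_{\rm out}$, and*
$$s(\gamma_{\rm out})=s(z_0)=\min\{s(\gamma_{St}),\,s(\gamma_{\rm in})\}.$$

*(ii) Suppose $z_0$ is diffractive, with no assumption on how $\Delta$ vanishes. In each direction of time, $s\le s(z_0)$ holds on the shear half-ray from $z_0$ or on a nontrivial Stoneley ray from $z_0$.*

Now consider the problem of [Z, Theorem 4.2]. Let $l,q$ have compact support in $t>0$, with
$$\mathcal W=\operatorname{WF}(l)\cup\operatorname{WF}(q)\subset\mathcal E .$$
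Let $\Lambda_{St}$ be the union of the forward Stoneley rays from $\mathcal W\cap\Sigma$. Let $\Lambda_S$ be the union of the forward shear rays from $\Lambda_{St}\cap\mathcal K$.

**Theorem 2 (the exact solution beyond cutoff).** *Let $u$ be the solution of (1) that vanishes for $t<0$, and let $0<T\le\infty$. Assume that the points of $\Lambda_{St}\cap\mathcal K$ with $t<T$ are diffractive, and that their forward shear rays do not return to $\Gamma$ before time $T$. Then*
$$\operatorname{WF}(u)\cap\{t<T\}\subset\mathcal W\cup\Lambda_{St}\cup\Lambda_S .$$
*At every exit point in $\Lambda_{St}$ with $t<T$, the departing shear ray has exactly the Sobolev index of the arriving Stoneley ray.*

Up to the first cutoff time the hypothesis is vacuous. This is the range covered by Zhang's parametrix. Afterwards, a source microlocalized entirely in the elliptic region can produce a singular body wave. That wave is exactly half a derivative smoother than the interface displacement which generated it. Section 5 gives an example with $T=\infty$.

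Zhang describes the Stoneley particle motion as retrograde. This notion depends on which medium is regarded as the ground, and the next theorem identifies that medium.

**Theorem 3 (sense of rotation).** *At every point of $\Sigma\cup\mathcal K$, one medium has both strictly larger $\rho$ and strictly larger $\mu$. The leading particle motion on $\Gamma$ is a nondegenerate ellipse. It is retrograde relative to that medium and prograde relative to the other.*

Theorem 4, in Section 7, extends Theorem 1 to anisotropic interfaces and free surfaces. We do not compute the amplitude of the converted wave.

The proof uses matrix symmetrizers in the manner of Kreiss [K] and the compressed phase space of Melrose and Sjöstrand [MS]. It also uses variable-order Sobolev weights, and tangential test functions as in Ivrii's method [I, §2.2.2]. The main step is Proposition 6, a glancing estimate that needs no Lopatinski condition.

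## 2. Reduction near the edge of the elliptic region

We work in $\tau<0$; complex conjugation gives the other half. Let $\operatorname{Op}$ denote semiclassical Weyl quantization in $y$, with $x$ as a parameter [Zw]. We use the convention
$$\{f_1,f_2\}=H_{f_1}f_2=\partial_\eta f_1\cdot\partial_yf_2-\partial_yf_1\cdot\partial_\eta f_2 .$$
The flow of $H_p$ is $\dot x=2\xi,\ \dot\xi=r_x,\ \dot z=-H_r$, and $t$ increases along it.

The *index* of a tempered family $W$ at $(x,z)$ is the supremum of the $m$ such that $\|\operatorname{Op}(\chi)W\|_{L^2}=O(h^m)$ for some cutoff $\chi$ equal to $1$ near that point. The same definition applies to families on $x=0$. By dyadic decomposition, the index of an $h$-independent distribution is its Sobolev index. The sign $\equiv$ means equality modulo $O(h^\infty)$, microlocally near the point considered.

**Lemma 5.** *Let $z_0\in\mathcal G$ lie outside the wave front sets of $l,q$, with $c_{S,+}<c_{S,-}$ there. Near $(0,z_0)$ there are families $V=(v,w)$ and $f$, valued in $\mathbb C^2\times\mathbb C^2$ and $\mathbb C^2$, such that*
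$$hD_xV\equiv\operatorname{Op}(A+hA_1)V,\qquad V|_{x=0}\equiv\operatorname{Op}(Y)f, \tag{2}$$
$$A=\begin{pmatrix}0&I\\ rI&0\end{pmatrix},\qquad Y=\begin{pmatrix}Y_1\\-iY_0\end{pmatrix}+O(h).$$
*Here $A_1$ is a bounded symbol, and $Y_0,Y_1$ are real diagonal matrices with $Y_0^2+Y_1^2=I$.*

*The index of $V$ at $(0,z)$ is $s(z)$. The index of $f$ at $z$ is at least $s(z)-\frac12$. On $\mathcal G$, the matrix $Y_0$ is singular exactly on $\mathcal K$.*

*Proof.* **The system.** Put $U_\pm=(u_\pm,-ih\sigma(u_\pm)n_\pm)$. The equation becomes $hD_xU_\pm=\operatorname{Op}(N_\pm+O(h))U_\pm$.

Let $k=|\eta'|_x$ and $e=\eta'/k$. The eigenvectors of $N_\pm$ with eigenvalue $\xi$ are the pairs $(u,\mathfrak t)$, where $u$ is the amplitude of a plane wave with wave vector $\mathbf k=ke+\xi n_\pm$ and
$$\mathfrak t=\lambda(\mathbf k\cdot u)n_\pm+\mu\big(\xi u+(u\cdot n_\pm)\mathbf k\big).$$

On the $+$ side write $n=n_+$ and $e^\perp=n\times e$. The two shear eigenvectors for $\xi^2=r$ are $U_j^0+\xi U_j^1$, where
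$$U_1^0=i\big(kn,\ \mu(k^2-r)e\big),\quad U_1^1=i(-e,\ 2\mu kn),\quad U_2^0=(e^\perp,0),\quad U_2^1=(0,\mu e^\perp).$$
These four vectors are smooth and independent. Using both roots $\xi$, and continuity at $r=0$, we get $N_+U_j^0=rU_j^1$ and $N_+U_j^1=U_j^0$. So $N_+$ acts by $A$ on the coordinates of $\sum_j(v_jU_j^0+w_jU_j^1)$.

All other eigenvalues of $N_\pm$ stay away from the real axis. Taylor's decoupling [T1], which solves a Sylvester equation at each order in $h$, separates the system modulo $O(h^\infty)$ into three blocks:

- the block $V$;
- a growing block, which is $\equiv0$ up to $x=0$;
- a decaying block, consisting of one pressure mode on the $+$ side and three modes on the $-$ side.

**The boundary condition.** By homogeneity, take $k=1$. In the plane spanned by $e,n$, write
$$u=X_1e+iX_2n,\qquad \mathfrak t=i(F_1e+iF_2n),$$
and put $m=\rho c^2$. On the $+$ side we have:

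| vector | $X$ | $F$ |
|---|---|---|
| $U_1^0$ | $(0,1)$ | $(2\mu-m,\ 0)$ |
| $iU_1^1$ | $(1,0)$ | $(0,\ 2\mu)$ |
| decaying pressure mode | $(1,b)$ | $(2\mu b,\ 2\mu-m)$ |

When $c<c_S$, the decaying shear mode is the first row plus $a$ times the second. Reflecting the normal gives the formulas for the $-$ side. Decaying modes therefore satisfy $F=Z_\pm X$, with
$$Z_\pm=\begin{pmatrix}b_\pm\nu_\pm&\pm g_\pm\\ \pm g_\pm&a_\pm\nu_\pm\end{pmatrix},\qquad Z_++Z_-=M. \tag{3}$$
The decaying modes on the $-$ side are determined by their displacement. The transmission conditions thus reduce to $F+Z_-X=0$ for the data on the $+$ side.

Abbreviate
$$m=\rho_+c^2,\quad b=b_+,\quad \alpha=a_-\nu_-,\quad \beta=b_-\nu_-,\quad d=2\mu_+-g_-,$$
so that $0<\alpha<\beta$. If $v_P$ is the pressure amplitude, the condition reads
$$v_1\binom{d-m}{\alpha}-iw_1\binom{\beta}{d}+v_P\binom{\beta+db}{d-m+\alpha b}=0. \tag{4}$$
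Taking determinants with the last column gives $\Delta_0v_1-i\Delta_1w_1=0$, where
$$\Delta_0=\alpha\beta+\alpha bm-(d-m)^2,\qquad \Delta_1=\beta m+b(d^2-\alpha\beta).$$
Direct expansion gives
$$(1-a_+b)\det M=\Delta_0+a_+\Delta_1,\qquad \alpha\Delta_1=m(d-m+\alpha b)^2+(m-\alpha b)\Delta_0 . \tag{5}$$

The first identity shows that $\Delta_0=\Delta$ on $\mathcal G$. If both $\Delta_0=0$ and $d-m=-\alpha b$, then $\beta+bm=\alpha b^2$, which is impossible because $\beta>\alpha$. The second identity therefore gives
$$\Delta_0=0\ \Longrightarrow\ \Delta_1>0. \tag{6}$$
In particular, (4) has rank two and its last column is nonzero.

The $e^\perp$ component gives $\mu_-a_-v_2-i\mu_+w_2=0$. Restoring $k$, the principal boundary condition is $Y_0v-iY_1w=0$, with
$$Y_0=\operatorname{diag}(k\Delta_0,\ k\mu_-a_-),\qquad Y_1=\operatorname{diag}(\Delta_1,\ \mu_+).$$
Normalize each pair of entries by a positive factor so that $Y_0^2+Y_1^2=I$.

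Define $f=\operatorname{Op}(Y_1)v+i\operatorname{Op}(Y_0)w$ at $x=0$. Together with the six transmission conditions, this is an elliptic $8\times8$ system for the traces of $V$ and of the decaying block. Its parametrix expresses all these traces in terms of $f$. This gives (2).

**The indices.** The inequality $\|W(0)\|^2\le2h^{-1}\|W\|\,\|hD_xW\|$ shows that taking a trace lowers the index by at most $\frac12$. The Poisson operator of the decaying block raises it by $\frac12$. So that block is at least as regular as $V$. ∎

Near $\mathcal K$ put $B=k\Delta_0/\Delta_1$. Since $a_+=\sqrt{-r_0}/k$, equations (5) and (6) give
$$\Sigma=\{r_0+B^2=0,\ B<0\},\qquad \mathcal K=\{r_0=B=0\}. \tag{7}$$
The hypersurface $r_0+B^2=0$ is smooth near $\mathcal K$, because $\partial_\tau r_0\neq0$. Stoneley rays are integral curves of $-H_{r_0+B^2}$, and this field equals $-H_{r_0}$ on $\mathcal K$. Exit points are the points of $\mathcal K$ where $-H_{r_0}B>0$.

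### Standard facts away from glancing

Let $s(x,z)$ be the index of $V$. On $\mathcal C=\{x\ge0,\ \xi^2=r\}$, let $s(x,z,\xi)$ be the interior Sobolev index if $x>0$, and $s(z)$ if $x=0$. The following facts are standard elliptic and real principal type theory [T1, D].

**(N1)** If $r(x,z)<0$, then $s(x,z)=\infty$ unless $x=0$ and $z\in\Sigma$. The index is constant along Stoneley rays in $\Sigma$.

Indeed, the vanishing of the growing part of $V$ is an equation for $f$ with principal symbol $Y_0+\sqrt{-r_0}\,Y_1$. It is elliptic off $\Sigma$ and of real principal type on $\Sigma$. Here $s(z)$ is the index of $f$ plus $\frac12$. The same conclusions hold throughout $\mathcal E$, away from the sources, by the diagonalization in [Z, §4.1].

**(N2)** If $r\ge0$, then $s(x,z)=\min_\pm s(x,z,\pm\sqrt r)$. The index is constant along bicharacteristics in $x>0$.

**(N3)** Where $r>0$, we have $V\equiv\sum_\pm\operatorname{Op}(e_\pm)v_\pm$, with $Ae_\pm=\pm\sqrt r\,e_\pm+O(h)$. The family $v_\pm$ has index $s(x,z,\pm\sqrt r)$, and this index is constant along bicharacteristics up to $x=0$.

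At $x=0$, (N3) contains the reflection law. It holds because the traces of $v_\pm$ are obtained from $f$ by operators with the elliptic symbols $\frac12(Y_1\mp iY_0/\sqrt{r_0})$.

## 3. The glancing estimate

**Proposition 6.** *Let $r(0,z_1)=0$ and $s_0=s(z_1)<\infty$. Let $\varphi(x,z)$ be smooth and real, with $\varphi(0,z_1)=0$. For $\kappa\in\mathbb R$ put*
$$H=(\{\varphi,r\}+\kappa r_x)(0,z_1),$$
*which is the value of $H_p(\varphi+\kappa\xi)$ at $(0,z_1,0)$.*

*(a) If $\kappa=0$ and $s(x,z)\ge s_0+\varphi(x,z)$ near $(0,z_1)$, then $H=0$.*

*(b) If $z_1\notin\mathcal K$ and $s(x,z,\xi)\ge s_0+\varphi(x,z)+\kappa\xi$ on $\mathcal C$ near $(0,z_1,0)$, then $\kappa H\le0$.*

*Proof.* Suppose the conclusion fails, and put $\iota=\operatorname{sgn}H$. In case (b) we then have $\iota\kappa>0$. Subtract $x^2+|z-z_1|^2$ from $\varphi$. This leaves $H$ unchanged and makes the assumed inequality strict away from $(0,z_1)$. We will show that $s(z_1)>s_0$, a contradiction.

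**Step 1. Weights.** Fix $\varepsilon=1/20$. Take a small neighbourhood $\mathcal N$ of $(0,z_1)$ in $x\ge0$ on which
$$s(x,z)>s_0-\varepsilon,\qquad |\varphi|+|\kappa|\sqrt{|r|}<\varepsilon .$$
In case (b), require also that $\mathcal N$ miss $\Sigma$ and that $Y_0^2+rY_1^2$ be uniformly positive. Steps 4 and 5 shrink $\mathcal N$ further, independently of the cutoffs chosen next.

Choose $\chi\in C_c^\infty(\mathcal N;[0,1])$ equal to $1$ near $(0,z_1)$. Choose a real $\psi\in C_c^\infty(\mathcal N\setminus\{(0,z_1)\})$ equal to $1$ on $\operatorname{supp}d\chi$. Put
$$L=\log(1/h),\qquad \Theta=\chi^2e^{2L\varphi},\qquad G=e^{\kappa LA}=\cosh(\kappa L\sqrt r)+\frac{\sinh(\kappa L\sqrt r)}{\sqrt r}A .$$

Let $S$ denote the symbols supported in a fixed compact subset of $\mathcal N$, with all derivatives bounded uniformly in $h$. Each derivative of $G^{\pm1}$ is $O(L^Ce^{|\kappa|L\sqrt{|r|}})$ for some $C$. Hence $L^j\Theta\,G^*XG\in h^{-3\varepsilon}S$ for every $j$ and every bounded symbol $X$.

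Write
$$I(a)=\int_0^\infty\langle\operatorname{Op}(a)V,V\rangle\,dx,\qquad I_\partial(a)=\langle\operatorname{Op}(a|_{x=0})f,f\rangle .$$
For $a\in h^\gamma S$, Lemma 5 gives
$$I(a)=O(h^{2s_0+\gamma-2\varepsilon}),\qquad I_\partial(a)=O(h^{2s_0+\gamma-1-2\varepsilon}). \tag{8}$$
If also $a\ge0$, the sharp Gårding inequality for systems bounds these forms from below by the same quantities with an extra factor $h$.

Call a quantity *negligible* if it is $O(h^{2s_0+\delta})$ for some $\delta>0$.

**Step 2. The cutoff errors are negligible.** We claim that
$$I(\psi^2e^{2L\varphi}G^*G)\ \text{ is negligible.} \tag{9}$$
By (8), it suffices to show that $\|\operatorname{Op}(\psi e^{L\varphi}G)V\|^2$ is negligible. By a partition of unity, we may assume that $\psi$ is supported as close as we wish to one point $(x_2,z_2)\neq(0,z_1)$.

Suppose first that $\kappa=0$ or $r(x_2,z_2)=0$. The symbol then lies in $h^{-\varphi(x_2,z_2)-\delta}S$, with $\delta$ as small as we wish, while $s(x_2,z_2)>s_0+\varphi(x_2,z_2)$. This gives the bound.

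If $\kappa\ne0$ and $r(x_2,z_2)<0$, then $V\equiv0$ there by (N1).

If $\kappa\ne0$ and $r(x_2,z_2)>0$, use (N3). Up to $O(h^{s_0+1-3\varepsilon})$, the vector to be estimated is
$$\sum_\pm\operatorname{Op}\big(\psi\,e^{L(\varphi\pm\kappa\sqrt r)}e_\pm\big)v_\pm .$$
The index of $v_\pm$ exceeds $s_0+\varphi\pm\kappa\sqrt r$ at $(x_2,z_2)$. This proves (9).

In case (a), the same argument shows that $I_\partial(h\psi^2e^{2L\varphi})$ is negligible, since $f$ has index at least $s-\frac12$.

**Step 3. An energy identity.** In block notation, set
$$J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad K=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\quad E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad \Pi=JE=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
Then $dA=E\,dr$ and $JA=A^*J=\operatorname{diag}(r,1)$.

For a Hermitian symbol $Q\in h^\gamma S$, differentiate $\langle\operatorname{Op}(Q)V,V\rangle$ in $x$ and integrate. By (2) and the Weyl product formula,
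$$I_\partial(Y^*\#Q\#Y)+I(\mathcal MQ)=O(h^{2s_0+\gamma+1-2\varepsilon}), \tag{10}$$
where $\mathcal M=h^{-1}\mathcal L+\mathcal D$ and
$$\mathcal LQ=i(QA-A^*Q),$$
$$\mathcal DQ=\partial_xQ+\tfrac12\big(\{Q,r\}E+E^*\{Q,r\}\big)+i(QA_1-A_1^*Q).$$

Matrix multiplication gives the following table. Its last row uses the principal part of $Y$.

| $X$ | $J$ | $JA$ | $\Pi$ | $K$ |
|---|---|---|---|---|
| $\mathcal LX$ | $0$ | $0$ | $K$ | $2\operatorname{diag}(-r,1)$ |
| $Y^*XY$ | $0$ | $Y_0^2+rY_1^2$ | $Y_1^2$ | $2Y_0Y_1$ |

The map $\mathcal L$ commutes with taking adjoints and with $X\mapsto G^*XG$.

**Step 4. Interior positivity.** Let $Q_0=\Theta\,G^*JG=\Theta Je^{2\kappa LA}$. Then $\mathcal LQ_0=0$.

For a matrix $X$, put $X_\ell=e^{\ell A^*}Xe^{(2\kappa L-\ell)A}$, with $\ell$ between $0$ and $2\kappa L$. Since $\partial_\ell X_\ell=i\mathcal LX_\ell$,
$$X_\ell=G^*XG+\mathcal L\Big(i\int_{\kappa L}^{\ell}X_{\ell'}\,d\ell'\Big). \tag{11}$$
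All terms of $\mathcal DQ_0$ are built from such matrices and their adjoints:
$$\partial_xQ_0=\Theta_xG^*JG+\Theta r_x\int_0^{2\kappa L}\Pi_\ell\,d\ell,$$
$$\{Q_0,r\}E=\{\Theta,r\}\Pi_{2\kappa L},\qquad Q_0A_1=\Theta\,(JA_1)_{2\kappa L}.$$
Apply (11) and take Hermitian parts. This gives a Hermitian $Q_1\in h^{-3\varepsilon}S$, equal to $0$ if $\kappa=0$, such that
$$\mathcal DQ_0+\mathcal LQ_1=G^*\Big[\Theta_xJ+\big(\{\Theta,r\}+2\kappa L\Theta r_x\big)\Pi+i\Theta(JA_1-A_1^*J)\Big]G .$$

For real constants $c_1,c_2,c_3$, define
$$Q=\iota(Q_0+hQ_1)+hL\Theta\,G^*(c_1\Pi+c_2K+c_3JA)G .$$
Modulo $h^{1-3\varepsilon}S$ and terms containing $d\chi$,
$$\mathcal MQ=L\Theta\,G^*\Big[2\iota\varphi_xJ+2\iota(\{\varphi,r\}+\kappa r_x)\Pi+c_1K+2c_2\operatorname{diag}(-r,1)+O(L^{-1})\Big]G .$$
At $(0,z_1)$ the bracket, without its last term, equals
$$\begin{pmatrix}2|H|&2\iota\varphi_x+ic_1\\ 2\iota\varphi_x-ic_1&2c_2\end{pmatrix}.$$
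Given $c_1$, choose $c_2$ so large that this matrix is positive definite. Shrink $\mathcal N$ so that the bracket stays positive definite. For small $h$ we obtain
$$\mathcal MQ\ \ge\ (\chi^2-C\psi^2)\,e^{2L\varphi}G^*G\qquad\text{modulo }h^{1-3\varepsilon}S. \tag{12}$$

**Step 5. The boundary term in case (a).** Here $G=I$ and $Q_1=0$. The principal part of $Y^*JY$ vanishes identically. So, modulo $h^{2-3\varepsilon}S$, the symbol $Y^*\#\iota\Theta J\#Y$ is $h$ times a linear expression in $\Theta$ and $d\Theta$ with bounded coefficients. This expression is at least
$$-C_0L\Theta-C\psi^2e^{2L\varphi},$$
where $C_0$ depends only on $Y$ and $\varphi$.

To the same accuracy, the rest of $Q$ contributes
$$hL\Theta\,\big[c_1Y_1^2+2c_2Y_0Y_1+c_3(Y_0^2+rY_1^2)\big].$$
Take $c_1=C_0+2$, then $c_2$ as in Step 4, and then $c_3=c_1+c_2^2$. Since $2c_2Y_0Y_1\ge-Y_1^2-c_2^2Y_0^2$, the bracket is at least $C_0+1$ where $r=0$. After shrinking $\mathcal N$, it is at least $C_0$.

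Hence $Y^*\#Q\#Y\ge-Ch\psi^2e^{2L\varphi}$ modulo $h^{2-3\varepsilon}S$, and both sides lie in $h^{1-3\varepsilon}S$. By Gårding's inequality, (8) and Step 2, the boundary term in (10) is bounded below by a negligible quantity.

**Step 6. The boundary term in case (b).** Take $c_1=c_3=0$.

We first improve the trace bound. Apply (10) to $\tilde\chi^2JA$, for any real $\tilde\chi\in C_c^\infty(\mathcal N)$. The interior symbol is bounded, and the boundary symbol is $\tilde\chi^2(Y_0^2+rY_1^2)+O(h)$. By (8) and the positivity of $Y_0^2+rY_1^2$,
$$\|\operatorname{Op}(\tilde\chi)f\|=O(h^{s_0-\varepsilon}).$$
So boundary symbols in $h^{1/2-3\varepsilon}S$ now give negligible terms.

Modulo such symbols, the boundary symbol of $Q$ is
$$\Theta\,\frac{\sinh(2|\kappa|L\sqrt r)}{\sqrt r}\,(Y_0^2+rY_1^2).$$
The quotient is nonnegative when $\kappa^2L^2r\ge-2$, and it is always at least $-2|\kappa|L$.

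Let $\chi_e$ be a fixed smooth function of $\kappa^2L^2r$, with values in $[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Add to $Q$ the symbol
$$Q_2=\Theta\chi_e^2\,\big(2|\kappa|L\,JA+h^{1/2}K\big)\in h^{-3\varepsilon}S.$$
The total boundary symbol is now nonnegative modulo $h^{1/2-3\varepsilon}S$. So the boundary term is again bounded below by a negligible quantity.

In the interior, $|\mathcal DQ_2|\le L^Ce^{2L\varphi}\chi\chi_e$. Also $\operatorname{diag}(-r,1)\ge(\kappa L)^{-2}$ on $\operatorname{supp}\chi_e$. Completing the square gives, for small $h$,
$$\mathcal MQ_2\ge e^{2L\varphi}\big(2h^{-1/2}(\kappa L)^{-2}(\chi\chi_e)^2-L^C\chi\chi_e\big)\ge-h^{1/2-3\varepsilon}.$$
Thus (12) remains true modulo $h^{1/2-3\varepsilon}S$.

**Step 7. Conclusion.** In both cases $\mathcal MQ\in h^{-1/2-3\varepsilon}S$. The Gårding error in (12) is therefore $O(h^{2s_0+1/2-5\varepsilon})$, which is negligible. Combining (9), (10), (12) and the boundary estimates, we get
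$$I(\Theta\,G^*G)\le Ch^{2s_0+\delta}\qquad\text{for some }\delta\in(0,\tfrac14).$$
On a sufficiently small fixed neighbourhood of $(0,z_1)$ we have $\Theta\,G^*G\ge h^{\delta/2}$. One more application of Gårding's inequality gives $s(z_1)\ge s_0+\delta/4$. This is the required contradiction. ∎

## 4. Proof of Theorem 1

### 4.1. Curves along which the index does not increase

Put $\zeta=x\xi$. Near $(0,z_0,0)$ consider the closed set
$$\mathcal X=\{(x,z,x\xi):(x,z,\xi)\in\mathcal C\}\ \cup\ \{(0,z,0):z\in\Sigma\}.$$
The index $s$ is lower semicontinuous on $\mathcal X$.

Define a set of velocities $\mathcal V$ at each point of $\mathcal X$. On $\Sigma$ it consists of the single vector $(0,-H_{r_0+B^2},0)$. Elsewhere it consists of the vectors
$$(\dot x,\dot z,\dot\zeta)=(2\xi,\ -H_r,\ 2r+xr_x),$$
where $\xi=\zeta/x$ if $x>0$, and $\xi$ ranges over $[-\sqrt r,\sqrt r\,]$ if $x=0$.

The sets $\mathcal V$ are compact and convex. The map $\mathcal V$ is upper semicontinuous; at $\mathcal K$ this follows from (7). A *trajectory* is a Lipschitz curve in $\mathcal X$ with velocity in $\mathcal V$ almost everywhere.

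**Lemma 7.** *From every $\omega\in\mathcal X$ with $s(\omega)<\infty$ there are forward and backward trajectories, of locally uniform length, on which $s\le s(\omega)$.*

*Proof.* We use the weak monotonicity theorem [CLSW, Chapter 4, Theorem 6.1], in the following form.

> Let $s:\mathbb R^N\to(-\infty,\infty]$ be lower semicontinuous. Let $\mathcal V$ be bounded and upper semicontinuous, with nonempty compact convex values. Let $O$ be open. Suppose that $\min_{v\in\mathcal V(\omega)}d\Phi(v)\le0$ whenever $\Phi$ is smooth and $s-\Phi$ has a finite local minimum at $\omega\in O$. Then from each point of $O$ there is a solution of $\dot\gamma\in\mathcal V(\gamma)$ along which $s\le s(\gamma(0))$ until it leaves $O$.

Intersect $\mathcal X$ with a small closed ball, and let $O$ be the open ball. Extend $s$ by $+\infty$. Extend $\mathcal V$ by taking the convex hull of its values at the nearest points. To treat both time directions, it suffices to find $v\in\mathcal V(\omega)$ with $d\Phi(v)=0$ at each such minimum $\omega$.

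If $x>0$ or $\omega\in\Sigma$, then $s$ is constant on the smooth ray through $\omega$. So the derivative of $\Phi$ along that ray vanishes.

If $x=0$ and $r>0$, then $s$ is constant on the reflected ray. So $d\Phi\ge0$ on the incoming velocity and $d\Phi\le0$ on the outgoing one. It vanishes on a convex combination of the two.

If $x=r=0$, note that $|\zeta|\le x$ on $\mathcal X$ near $\omega$. Hence $\Phi(x,z,\zeta)\ge\Phi(x,z,0)-Cx$ there. By (N1) and (N2), Proposition 6(a) applies to $\varphi=\Phi(x,z,0)-Cx-\Phi(\omega)$. It gives $d\Phi(0,-H_r,0)=0$. ∎

A trajectory is a bicharacteristic while $x>0$. It is a Stoneley ray on any interval that it spends in $\Sigma\cup\mathcal K$. If it meets a boundary point with $r>0$, then $\dot\zeta>0$ near that point, so $x>0$ immediately before and after.

### 4.2. Diffractive points off the cutoff set

**Lemma 8.** *If $z_1\in\mathcal G\setminus\mathcal K$ is diffractive, then $s(\gamma_{\rm in})=s(z_1)=s(\gamma_{\rm out})$.*

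*Proof.* Put $s_0=s(z_1)$. By semicontinuity both halves have index at least $s_0$. Suppose that $s_0<\infty$ and $s(\gamma_{\rm in})>s_0+2\epsilon$ for some $\epsilon>0$.

Take a point of $\mathcal C$ near $(0,z_1,0)$ with $\xi<0$. Since $\dot\xi=r_x>0$, its backward bicharacteristic stays in $x>0$ and passes near a fixed point of $\gamma_{\rm in}$. So $s>s_0+2\epsilon$ at all such points. By (N3), the same holds at nearby points with $x=0$ and $\xi>0$.

We use an escape function of the type in [Hö, §24.4], namely $\Psi=\xi+x+|z-z_1|^2$. The compact sets
$$\mathcal C_\delta=\mathcal C\cap\{\xi\ge-\delta,\ \Psi\le\delta\}$$
shrink to $(0,z_1,0)$ as $\delta\to0$. For small $\delta$ we have $H_p\Psi>0$ and $s>s_0-\epsilon$ on $\mathcal C_\delta$.

The function $s+\epsilon\Psi/\delta$ attains its minimum on $\mathcal C_\delta$, and the minimum is at most $s_0$. The function exceeds $s_0$ where $\xi<0$, where $\Psi=\delta$, and where $x=0<\xi$. So a minimum point is a local minimum on $\mathcal C$. It cannot lie in $x>0$, since there $s$ is constant along the flow and $H_p\Psi>0$.

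A minimum point therefore has $x=\xi=0$. Apply Proposition 6(b) there, with $\varphi+\kappa\xi=-\epsilon\Psi/\delta+\text{const}$. Both $\kappa$ and $H$ are negative, a contradiction.

For $\gamma_{\rm out}$, reverse time and replace $\xi$ by $-\xi$. Then both $\kappa$ and $H$ are positive. ∎

### 4.3. The diffractive case

We first prove (ii). We may assume $s(z_0)<\infty$. We treat the forward direction; the backward one is symmetric.

Let $\gamma(\theta)$ be a forward trajectory from $z_0$ given by Lemma 7. When $\gamma$ leaves the boundary it does so with $\xi\ge0$. Since $\dot\xi>0$, it does not return. If it leaves at $\theta=0$, it is the shear half-ray, and we are done.

Otherwise $x=0$ on an initial interval, and there $\gamma$ lies in $\mathcal G\cup\Sigma$. If it lies in $\Sigma\cup\mathcal K$ for all small $\theta$, it is a Stoneley ray, and again we are done.

In the remaining case, $\gamma(\theta_j)\in\mathcal G\setminus\mathcal K$ for some $\theta_j\downarrow0$. By Lemma 8, $s\le s(z_0)$ on the forward shear rays from these points. They converge to the forward shear ray from $z_0$. By semicontinuity, $s\le s(z_0)$ on that ray. This proves (ii).

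At an exit point, (7) shows that there is no forward Stoneley ray, and that the backward one is $\gamma_{St}$. So (ii) gives
$$s(\gamma_{\rm out})\le s(z_0),\qquad \min\{s(\gamma_{St}),s(\gamma_{\rm in})\}\le s(z_0). \tag{13}$$
The index is constant on each half-ray by (N1) and (N2). Semicontinuity gives the reverse inequalities. This proves (i) at diffractive points.

### 4.4. The gliding case

Now $r_x<0$, so $x\le Cr_0(z)$ wherever $r\ge0$. Along a trajectory, wherever $r_0>0$,
$$\Big|\frac{d}{d\theta}r_0\Big|=|\{r,r_0\}|\le Cx\le C'r_0 .$$
By Gronwall's inequality, a trajectory through a point of $\mathcal G$ has $r_0\le0$ throughout. It therefore stays in $\mathcal G\cup\Sigma$.

Near a point of $\mathcal G\setminus\mathcal K$ the set $\Sigma$ is absent, so such a trajectory is the gliding ray. Lemma 7, used in both directions, shows that $s$ is constant along gliding rays in $\mathcal G\setminus\mathcal K$.

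Near an exit point $z_0$, the function $B$ increases strictly along trajectories. A forward trajectory from $z_0$ has $B>0$, so it misses $\Sigma$ and equals $\gamma_{\rm out}$. A backward trajectory has $B<0$. In $\{B<0\}$ the sets $\mathcal G$ and $\Sigma$ are disjoint and relatively closed, so that trajectory is $\gamma_{\rm in}$ or $\gamma_{St}$.

Lemma 7 now gives (13), and semicontinuity finishes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We use smooth well-posedness. If a solution is smooth up to $\Gamma$ on an initial time interval, it stays so as long as the body force and the jump data are smooth. This follows from self-adjointness of the elasticity operator and elliptic regularity for the static transmission problem; compare [Y, §1] and [SUV, §2.3]. Existence and uniqueness for distributional data follow by transposition.

Put $\Lambda=\mathcal W\cup\Lambda_{St}\cup\Lambda_S$. The set $\mathcal W$ is compact modulo dilations, the sets $\mathcal K$ and $\Sigma\cup\mathcal K$ are closed, and the flows are continuous. With the no-return hypothesis, it follows that $\Lambda$ is compact modulo dilations on each compact time interval in $t<T$.

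Let $T_0\le T$ be maximal such that $\operatorname{WF}(u)\cap\{t<T_0\}\subset\Lambda$. Suppose that $T_0<T$.

**Step 1. Each $\omega_0\in\Lambda\cap\{t=T_0\}$ has a neighbourhood in which $\operatorname{WF}(u)\subset\Lambda$.** Since $\Lambda$ is closed, it suffices to show that every nearby $\omega$ with $s(\omega)<\infty$ lies in $\Lambda$.

If $\omega_0$ is interior, follow the shear ray from $\omega$ back to $t<T_0$. It reaches $\Lambda_S$, so $\omega\in\Lambda_S$.

If $\omega_0\in\mathcal E$ and $\omega\notin\mathcal W$, then $\omega\in\Sigma$ by (N1). Follow its Stoneley ray back until it meets $\mathcal W$ or enters $t<T_0$. In either case $\omega\in\Lambda_{St}$.

Now let $\omega_0\in\mathcal K$. Its incoming shear half-ray misses $\Lambda$, for otherwise a ray of $\Lambda_S$ would return to $\Gamma$ at time $T_0$. So $u$ is microlocally smooth near that half-ray. As in the proof of Lemma 8, $s=\infty$ at all nearby interior points with $\xi\le0$ and at all nearby boundary points with $r>0$. By Lemma 8 itself, $s=\infty$ at nearby points of $\mathcal G\setminus\mathcal K$.

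Lemma 7 gives a short backward trajectory from $\omega$ on which $s<\infty$ and which reaches $t<T_0$. It contains only points of $\Sigma\cup\mathcal K$ and interior points with $\xi>0$. So $x$ is nondecreasing in time along it. It is therefore a Stoneley ray followed by a shear ray leaving $\mathcal K$, where either piece may be absent. Its earliest point lies in $\Lambda$, and hence so does $\omega$.

**Step 2. No singularities appear elsewhere.** Choose a tangential operator $R$ that is microlocally the identity near the boundary part of $\Lambda\cap\{t=T_0\}$. Choose $\vartheta(x)$ equal to $1$ near $0$ and supported in a thin collar. Choose an interior operator $R'$ that is microlocally the identity near the part of $\Lambda\cap\{t=T_0\}$ over $\operatorname{supp}(1-\vartheta)$. Take all microsupports inside the neighbourhoods from Step 1, and set
$$u_1=\vartheta Ru+(1-\vartheta)R'u .$$
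The operator $R$ acts microlocally on $u$, because $u$ has no interior singularities at $\eta=0$.

By compactness, if the collar is thin enough, there is $\epsilon>0$ such that for $|t-T_0|<\epsilon$,
$$\operatorname{WF}(u_1)\subset\Lambda,\qquad \operatorname{WF}(u-u_1)\cap\Lambda=\emptyset .$$
By the first relation and (1), the body force and jump data of $u-u_1$ have wave front set in $\Lambda$. By the second relation they have none in $\Lambda$. So they are smooth.

For the same reason, $u-u_1$ is smooth for $T_0-\epsilon<t<T_0$. By well-posedness it is smooth up to time $T_0+\epsilon$. This contradicts the maximality of $T_0$ and proves the inclusion.

At an exit point in $\Lambda_{St}$, the incoming shear half-ray misses $\Lambda$, so $s(\gamma_{\rm in})=\infty$. Theorem 1(i) gives $s(\gamma_{\rm out})=s(\gamma_{St})$. ∎

**Example.** Let $\Omega_-$ be the unit ball, and let the exterior be homogeneous. Inside, take
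$$(\rho_-,\lambda_-,\mu_-)=\theta\cdot(\rho_0,\lambda_0,\mu_0),$$
where $\theta$ is a positive function and the constants satisfy $\mu_0/\rho_0>\mu_+/\rho_+$. All four body wave speeds are constant.

Let $\alpha_0,\beta_0,g_0$ be the values of $\alpha,\beta,g_-$ for $\theta=1$ and $c=c_*$. Note that $g_0>0$, since $g=\mu\,(1-b^2+(a-b)^2)/(1-ab)$. We have
$$\Delta=\theta^2\alpha_0\beta_0+\theta\alpha_0b_+\mu_+-(\mu_+-\theta g_0)^2 .$$
This polynomial is negative at $\theta=0$ and positive at $\theta=\mu_+/g_0$. So it has a simple root $\theta_*$ between them.

Take $\theta=\theta_*+\delta\cdot(\text{height})$ with $\delta>0$ small. Stoneley waves then exist exactly on the open southern hemisphere, and the northbound meridians are Stoneley rays that exit at the equator. All cutoff points are diffractive, and tangent lines never return to the ball. So Theorem 2 applies with $T=\infty$ to every source considered there. A Stoneley singularity travelling north along a meridian leaves the ball along the vertical tangent line at the equator, with the same index.

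## 6. Proof of Theorem 3

By (3), the polarization on $\Gamma$ is $X_1e+iX_2n_+$, where $X$ is a nonzero real vector with $MX=0$. For $\tau<0$ the wave travels in the direction $e$. Up to a shift of time, the particle path is
$$X_1\cos(|\tau|t)\,e+X_2\sin(|\tau|t)\,n_+ .$$
The motion is retrograde relative to $\Omega_+$ when the particle moves against $e$ at its greatest displacement out of $\Omega_+$. This is the condition $X_1X_2<0$. It is retrograde relative to $\Omega_-$ when $X_1X_2>0$.

On $\Sigma\cup\mathcal K$ we have $a_++a_->0$, so
$$(g_+-g_-)^2=M_{11}M_{22}>0 .$$
Hence $X_1X_2\neq0$, and the ellipse is nondegenerate. Relabel the media so that $g_+>g_-$. Then $X_1X_2<0$. It remains to show that $\mu_+>\mu_-$ and $\rho_+>\rho_-$.

For each medium put $j=\sqrt{ab}$. Then $a\le j<1$ and $\nu=\mu(1-a^2)/(1-j^2)$. The Cauchy–Schwarz inequality gives
$$g_+-g_-=\sqrt{M_{11}M_{22}}\ge j_+\nu_++j_-\nu_- .$$
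For each medium,
$$g-j\nu=2\mu-\mu\frac{1-a^2}{1-j}\le\mu(1-a),\qquad g+j\nu=2\mu-\mu\frac{1-a^2}{1+j}\ge\mu(1+a).$$
Therefore $\mu_+(1-a_+)\ge\mu_-(1+a_-)$. Since $\rho c^2=\mu(1-a^2)$, the same inequality reads
$$\frac{\rho_+}{1+a_+}\ge\frac{\rho_-}{1-a_-}.$$
As $a_++a_->0$, these two forms give $\mu_+>\mu_-$ and $\rho_+>\rho_-$. ∎

## 7. Anisotropic media

Now let the elasticity tensors be arbitrary, with the usual symmetries and positive definite on symmetric matrices. Let $N=N_+\oplus N_-$ be the principal symbol of the displacement–traction system, as in Section 2. For a traction-free surface, take $N=N_+$.

**Theorem 4.** *Let $z_0$ have $\tau\neq0$ and lie outside the wave front sets of the sources. Assume that:*

1. *$N(z_0)$ has exactly one real eigenvalue, with a single $2\times2$ Jordan block;*
2. *no nonzero combination of decaying modes at $z_0$ satisfies the homogeneous boundary conditions.*

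*Then the problem reduces near $z_0$ to (2) with scalar blocks. If $Y_0(z_0)=0$, the surface-wave set $\Sigma$ and its cutoff set $\mathcal K$ are given by (7) with $B=Y_0/Y_1$. Theorem 1 then holds, with $B$ in place of $\Delta$ and the grazing bulk ray in place of the shear ray.*

*Proof.* The real matrix $N$ is self-adjoint for the nondegenerate flux form
$$[U,U']=\sum_\pm\big(u_\pm\cdot\overline{\mathfrak t'_\pm}+\mathfrak t_\pm\cdot\overline{u'_\pm}\big).$$
The boundary conditions define a subspace $\mathcal B$ with $\mathcal B^\perp=\mathcal B$.

Let $E_0$ be the two-dimensional spectral subspace that continues the Jordan block, and let $E_d$ be the remaining decaying subspace. On $E_0$ write $N=\xi_0+N'$, where $\xi_0$ is real and $N'$ is trace-free. Then $N'^2=r$ for a real function $r$. The corresponding eigenvalue of the acoustic tensor is simple, so $\partial_\tau r\ne0$.

Choose a smooth section $U$ of $E_0$ with $N'U\neq0$ at $z_0$. The flux form is nondegenerate on $E_0$, and $[N'U,N'U]=r[U,U]$. So $[U,N'U]$ is real and nonzero at $z_0$. By the implicit function theorem, adding a real multiple of $N'U$ to $U$ gives a section $U^1$ with $[U^1,U^1]=0$. In the frame $(N'U^1,U^1)$, the matrix of $N$ is $\xi_0+A$, and the flux form is a real multiple of $J$.

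Spectral subspaces are orthogonal unless their eigenvalues are conjugate, so $E_d^\perp=E_0\oplus E_d$. By assumption 2,
$$(\mathcal B+E_0+E_d)^\perp=\mathcal B\cap E_d=0 .$$
Counting dimensions, $\mathcal B\cap(E_0\oplus E_d)$ is a smooth line bundle. Its projection to $E_0$ is nonzero and null for $J$. That projection is therefore spanned by $(Y_1,-iY_0)$, with $Y_0,Y_1$ real and $Y_0^2+Y_1^2=1$. The proof of Lemma 5 now gives (2), with $\xi_0+A$ in place of $A$.

Conjugate by the unitary propagator of $hD_x-\operatorname{Op}(\xi_0)$, normalized to be the identity at $x=0$. By Egorov's theorem, this removes $\xi_0$ and composes $r$ with an $x$-dependent canonical transformation. It preserves $x$, the boundary condition, bicharacteristics and indices. In particular, it preserves the sign of $\ddot x$ along the grazing ray, which distinguishes diffractive from gliding points.

Facts (N1)–(N3) follow from (2) as before. Sections 3 and 4 use only these facts, (2) and (7). ∎
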